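# Planar rarefaction waves of arbitrary strength are stable in ℝ² and ℝ³, with the optimal convergence rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that a weak planar rarefaction wave of the isentropic compressible Navier–Stokes equations is stable on $\mathbb R\times\mathbb T$. We remove both the periodicity and the smallness of the wave. For every Riemann solution made of one or two rarefaction waves without vacuum, we construct a smooth planar profile whose evolution is uniformly stable under all small $H^2(\mathbb R^n)$ perturbations, $n=2,3$. The perturbed solutions converge uniformly to the inviscid fan at the rate $t^{-1/2}$. We also show that no solution converges faster.

## 1. Introduction

For $(x,y)\in\mathbb R\times\mathbb R^{n-1}$ consider
$$
\rho_t+\operatorname{div}(\rho u)=0,\qquad (\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla p=Lu:=\mu\Delta u+\mu'\nabla\operatorname{div}u. \tag{1.1}
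$$
Here $p=\rho^\gamma/\gamma$, $\gamma\ge1$, $\mu>0$ and $\mu'\ge0$, as in [LW]. Put $\nu=\mu+\mu'$. A flow is *planar* if it depends only on $(t,x)$ and its velocity is parallel to $\mathbf e=(1,0,\dots,0)$. We identify such a velocity with its first component. Define
$$
\theta=\frac{\gamma-1}2,\quad h=\int_1^\rho s^{\theta-1}ds,\quad c=\rho^\theta=1+\theta h,\quad z_1=\frac{u-h}2,\quad z_2=\frac{u+h}2 ,
$$
where $z=(z_1,z_2)$ is used for planar states. Our only assumption on the end states $(\rho_\pm,u_\pm)$ is
$$
z_1^-\le z_1^+,\qquad z_2^-\le z_2^+,\qquad z^-\ne z^+,\qquad c_m:=1+\theta(z_2^--z_1^+)>0. \tag{R}
$$
This says that the Riemann solution $(\rho^r,u^r)(x/t)$ of the Euler equations consists of one or two rarefaction waves and contains no vacuum.

### Previous results

In one dimension, stability is due to Matsumura and Nishihara [MN1, MN2]. Szepessy and Zumbrun [SZ] proved pointwise estimates for weak rarefaction waves of viscous systems. He, Huang, Liu and Xu [HHLX] recently obtained the $L^\infty$ rate $t^{-1/6}$ for $H^2(\mathbb R)$ perturbations of weak Navier–Stokes rarefaction waves.

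In several dimensions, Xin [X] treated scalar equations. Li and Wang [LW] proved stability of a weak wave for (1.1) on $\mathbb R\times\mathbb T$, without a rate. This was extended to the heat-conducting system on $\mathbb R\times\mathbb T^2$ in [LWW] and to periodic perturbations in [HXY].

The best whole-space result I know is that of Duan, Huang, Li and Xu [DHLX], for the heat-conducting system in $\mathbb R^3$. They treat a single weak wave. The perturbation must be small in $H^3$ with a polynomial weight of order greater than $5/2$, and must have zero total mass, momentum and energy. They obtain the uniform rate $t^{-11/25}$, and $t^{-12/25}$ for the planar solution. Their $H^3$ bound on the perturbation grows like $t^{1/50}$. I know of no result in $\mathbb R^2$, and of no whole-space result for strong waves.

### New results

**Theorem 1.** *Let $n\in\{2,3\}$ and assume (R). There are constants $\varepsilon_0,C>0$ and a smooth planar profile $(\rho_*,u_*)(x)$ with the following properties. The profile satisfies $\inf\rho_*>0$ and $(\rho_*,u_*)=(\rho_\pm,u_\pm)+O(1/|x|)$ as $x\to\pm\infty$, and all its derivatives are in $L^2(\mathbb R)$. Let*
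$$
(\rho,u)|_{t=0}=(\rho_*,u_*)(x)+S_0(x)+U_0(x,y),\qquad \|\langle x\rangle^{3/4}S_0\|_{H^5(\mathbb R)}+\|U_0\|_{H^2(\mathbb R^n)}\le\varepsilon_0,
$$
*where $S_0$ is planar and may be zero. Then $(\rho_*,u_*)+S_0$ generates a global planar solution $(\bar\rho,\bar u)$, and the full data generate a unique global strong solution $(\rho,u)$. The difference $U=(\rho-\bar\rho,u-\bar u)$ belongs to $C([0,\infty);H^2)$, and*
$$
\sup_{t\ge0}\|U\|_{H^2}^2+\int_0^\infty\big(\|\nabla(\rho-\bar\rho)\|_{H^1}^2+\|\nabla(u-\bar u)\|_{H^2}^2\big)dt\le C\|U_0\|_{H^2}^2, \tag{1.2}
$$
$$
(1+t)^{1/2}\|\nabla U\|_{L^2}+(1+t)\|\nabla^2U\|_{L^2}+(1+t)^{n/4}\|U\|_{L^\infty}\le C\|U_0\|_{H^2}, \tag{1.3}
$$
$$
\sup_{(x,y)\in\mathbb R^n}\big|(\rho,u)(t,x,y)-(\rho^r,u^r)(x/t)\big|\le C(1+t)^{-1/2}. \tag{1.4}
$$

**Theorem 2 (optimality).** *Assume (R). There is $c_1>0$ such that every bounded distributional solution of (1.1) on $(0,\infty)\times\mathbb R^n$, $n\ge1$, satisfies for all large $\tau$*
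$$
\|(\rho,u)-(\rho^r,u^r)\|_{L^\infty([\tau,2\tau]\times\mathbb R^n)}\ge c_1\tau^{-1/2}.
$$

Theorem 1 is new in four respects:

- It holds in the whole plane $\mathbb R^2$.
- It allows arbitrary wave strength and two-wave patterns, in both $\mathbb R^2$ and $\mathbb R^3$.
- It imposes no weight, $L^1$ or zero-mass condition on $U_0$, and the $H^2$ bound is uniform in time.
- The rate (1.4) is optimal, with no logarithmic loss.

The theorem does not contain the result of [DHLX]. It concerns the isentropic system of [LW], and it uses a specially constructed profile. Profiles that differ by a function of $x$ are not close in $H^2(\mathbb R^n)$, so I make no claim about, for example, the $\tanh$ profile in $\mathbb R^2$.

The proof also covers arbitrary strength on the domain of [LW].

**Proposition 3.** *Assume (R) and $n\in\{2,3\}$. On $\mathbb R\times\mathbb T^{n-1}$, data sufficiently close to $(\rho_*,u_*)$ in $H^2$ generate a global strong solution that converges uniformly to $(\rho^r,u^r)(x/t)$.*

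### Method

As in [X, DHLX], we perturb around an exact planar solution, because a planar residual is not in $L^2(\mathbb R^n)$. The difficulty is that $\bar u_x$ need not be positive. In particular, a viscous rarefaction emits waves of logarithmically growing mass into the other family [SZ]. We use three ingredients.

1. We add an incoming wave with a $1/|x|$ tail that cancels this emission (§3).
2. We choose a Burgers profile $w$ for which $(1/w_x)^{3/4}$ is a good energy weight. This gives sharp planar decay at any strength (§4).
3. We control the remaining compression by Hardy-type inequalities. If one family carries no wave, the required space-time bound comes from a weight that varies just outside the sound cone (§5).

Several tools are borrowed. Wide profiles with algebraic tails appear in [MN2], and hyperbolic correctors of the viscous residual appear in [LWW2]. The cross-family derivative correction (4.4) is used in [DHLX] and the works cited there. The monotone weights are in the spirit of [G, A] and of the heat-kernel estimate in [HLM]. We also use a Kawashima-type cross term [SK] and Fourier splitting [S].

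## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_q$ for the $L^q$ norm. Throughout, $\{i,j\}=\{1,2\}$.

In the variables $V=(h,u)$, system (1.1) reads $\mathcal L_VV=0$, where
$$
\mathcal L_V(\phi,\psi)=\big(\phi_t+u\cdot\nabla\phi+c\operatorname{div}\psi,\ \ \psi_t+u\cdot\nabla\psi+c\nabla\phi-\rho^{-1}L\psi\big).
$$
If $V^\circ$ is planar and $\mathcal L_{V^\circ}V^\circ=f^\circ$, then $U=V-V^\circ=(\phi,\psi)$ satisfies
$$
\mathcal L_VU=-\Big(\psi_1h^\circ_x+\theta\phi u^\circ_x,\ \big[\psi_1u^\circ_x+\theta\phi h^\circ_x-\nu(1/\rho-1/\rho^\circ)u^\circ_{xx}\big]\mathbf e\Big)-f^\circ. \tag{2.1}
$$
For planar flows the system is
$$
\mathcal N_i(z):=\partial_tz_i+\lambda_i(z)\partial_xz_i-b(z)\partial_x^2(z_1+z_2)=0, \tag{2.2}
$$
where $b=\nu/(2\rho)$ and $\lambda_i=u+(-1)^ic=(-1)^i+(1+\theta)z_i+(1-\theta)z_j$. The reflection $(x,u)\mapsto(-x,-u)$ exchanges the two families.

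The middle state of the Riemann solution is $z^m=(z_1^+,z_2^-)$. By Galilean invariance we take its velocity to be zero. The $i$-th fan then occupies $w_i^-\le x/t\le w_i^+$, with
$$
w_1^-\le w_1^+=-c_m<c_m=w_2^-\le w_2^+ .
$$
We have $z_i^r=z_i^-+(w_i^r-w_i^-)/(1+\theta)$, where $w_i^r$ is the point of $[w_i^-,w_i^+]$ nearest to $\xi=x/t$. Call family $i$ *active* if $w_i^-<w_i^+$, and *inactive* otherwise. On the rectangle $[z_1^-,z_1^+]\times[z_2^-,z_2^+]$ we have $c\ge c_m$. All states below lie in a fixed compact neighbourhood of this rectangle on which $\rho>0$.

**Parameters.** We first choose $K$ large and put $\delta=K^{-1/4}$. We then choose $T\ge K$ large depending on $K$, and finally the size of the data. The flow starts at time $t=T$; we shift time back at the end.

The constants $C,c_0>0$ are independent of $K$ and $T$. Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $K$, but not on $T$. Thus, for $\sigma>0$, any of the finitely many quantities $O(t^{-\sigma})$ below may be assumed smaller than $\delta^2$.

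**Local theory.** As in [LW], we use the standard local theory (see [MNi, Ka]). An $H^s$ perturbation has a unique local solution with $U\in C_tH^s$ and $\nabla\psi\in L^2_tH^s$. The solution continues while its $H^s$ norm is bounded and the density stays away from zero. We use $s=2$ for $n=2,3$, and $s=5$ for $n=1$. Polynomial weights propagate, and the energy identities are justified by mollification and by truncating the weights.

For $Z=(\phi,\psi)$ define
$$
I(Z)=\langle\psi,\nabla(1-\Delta)^{-1}\phi\rangle,\qquad E(Z)=\|Z\|^2+\eta I(Z),\qquad D(Z)=\|\nabla\psi\|^2+\|\nabla\phi\|_{H^{-1}}^2 .
$$
Here $\eta>0$ is a small fixed constant, so $E(Z)$ is comparable to $\|Z\|^2$. If $Z_{\le\sigma}$ denotes the part of $Z$ with frequencies at most $\sigma\le1$, Plancherel's theorem gives
$$
\|Z\|^2\le\|Z_{\le\sigma}\|^2+2\sigma^{-2}D(Z). \tag{2.3}
$$

**Lemma 4.** *Let the domain be $\mathbb R^n$ or $\mathbb R\times\mathbb T^{n-1}$, with $n\le3$. Suppose that $\nabla V$ is small in $L^\infty+L^4$ and that $\mathcal L_VZ=(F,G)$. Then*
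$$
I'+c_0\|\nabla\phi\|_{H^{-1}}^2\le C\|\nabla\psi\|^2+C\|(F,G)\|_{H^{-1}}^2, \tag{2.4}
$$
$$
\begin{aligned}
E'+c_0D\le{}&C\int\big(|\nabla u||Z|^2+|\nabla h||\phi||\psi|+|\nabla h|^2|\psi|^2\big)\\
&+C|\langle F,\phi\rangle|+C|\langle G,\psi\rangle|+C\|(F,G)\|_{H^{-1}}^2.
\end{aligned}\tag{2.5}
$$

*Proof.* Since $H^1\subset L^4$, multiplication by a smooth function of $V$ is bounded on $H^1$, and hence on $H^{-1}$. Put $g=\nabla(1-\Delta)^{-1}\phi$, so that $\|g\|_{H^1}=\|\nabla\phi\|_{H^{-1}}$. Then
$$
I'=\langle\psi_t,g\rangle-\langle(1-\Delta)^{-1}\operatorname{div}\psi,\phi_t\rangle .
$$
The equations give
$$
\|\psi_t+c\nabla\phi\|_{H^{-1}}\le C\|\nabla\psi\|+\|G\|_{H^{-1}},\qquad \|\phi_t\|_{H^{-1}}\le C\|g\|_{H^1}+C\|\nabla\psi\|+\|F\|_{H^{-1}}.
$$
The smallness of $\nabla c$ gives $\langle c\nabla\phi,g\rangle=\langle(1-\Delta)g,cg\rangle\ge c_0\|g\|_{H^1}^2$. Young's inequality now yields (2.4).

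Next,
$$
\tfrac12(\|Z\|^2)'=\int\big(\tfrac12|Z|^2\operatorname{div}u+\phi\,\psi\cdot\nabla c+\rho^{-1}\psi\cdot L\psi\big)+\langle F,\phi\rangle+\langle G,\psi\rangle,
$$
and $\int\rho^{-1}\psi\cdot L\psi\le-c_0\|\nabla\psi\|^2+C\int|\nabla h|^2|\psi|^2$. Adding a small multiple of (2.4) gives (2.5). ∎

## 3. The profile

### 3.1 Burgers waves

For an active family, drop the index $i$ and define $w(t,x)\in(w^-,w^+)$ and $P$ by
$$
x=tw+X(w),\qquad X(w)=\frac K{w^+-w}-\frac K{w-w^-},\qquad P=t+X'(w).
$$
Then $w_t+ww_x=0$ and $w_x=1/P>0$. For an inactive family, put $w\equiv w^\pm$ and $P=t+(x-wt)^2/K$. In both cases let
$$
d=\operatorname{dist}(x,[w^-t,w^+t]),\qquad s=\min_\pm|x-w^\pm t|,\qquad \Pi=t+s^2/K .
$$

**Lemma 5.** *For $t\ge K$,*
$$
P_t+wP_x=1,\qquad |P_x|\le2(P/K)^{1/2},\qquad t+d^2/K\le P\le C(t+d^2/K), \tag{3.1}
$$
$$
|w-w^r|\le C(K/\Pi)^{1/2},\qquad |w_x-t^{-1}\mathbf 1_{\{w^-<x/t<w^+\}}|\le C/\Pi, \tag{3.2}
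$$
$$
|\partial_x^kw|\le C_kK^{-1/2}\,\Pi^{-1}P^{-(k-1)/2}\qquad(k\ge2). \tag{3.3}
$$

*Proof.* The inactive case is immediate. In the active case,
$$
|X^{(l)}|\le C_lK^{-(l-1)/2}(X')^{(l+1)/2},\qquad C_2=2.
$$
Since $w$ is transported and $P_x=X''/P$, the first two claims in (3.1) follow.

By symmetry assume $x/t\ge(w^-+w^+)/2$, and put $\alpha=w^+-w$. Then $0\le X\le K/\alpha$ and $K/\alpha^2\le X'\le2K/\alpha^2$. Moreover
$$
x-w^+t=\frac K\alpha-t\alpha-\frac K{w-w^-},\qquad 0<\frac1{w-w^-}\le C. \tag{3.4}
$$

Suppose $x\le w^+t$. Then $K/\alpha\le t\alpha+CK$, so $K/\alpha^2\le Ct$ and $P\le Ct$. Also $t\alpha=s+X\ge s$, and therefore $(t\alpha)^2\ge c_0K\Pi$. It follows that
$$
|w-w^r|=X/t\le C(K/\Pi)^{1/2},\qquad |w_x-1/t|\le X'/t^2\le C/\Pi.
$$

Suppose $x>w^+t$. Then $s=d$ and $K/\alpha\ge d+t\alpha$, so $K/\alpha^2\ge\max(t,d^2/K)$. Hence $P\ge\Pi$ and $\alpha\le(2K/\Pi)^{1/2}$.

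This proves (3.2), the lower bound for $P$, and $X'/P^2\le C/\Pi$. The upper bound for $P$ follows because $\sqrt P$ is $K^{-1/2}$-Lipschitz.

Finally, for $k\ge2$, $\partial_x^kw$ is a linear combination of terms $P^{-k-m}X^{(l_1)}\cdots X^{(l_m)}$ with $m\ge1$, $l_a\ge2$ and $\sum(l_a-1)=k-1$. Each is at most $CK^{-1/2}X'P^{-(k+3)/2}$ in absolute value. This gives (3.3). ∎

Fix $\beta=3/4$ and set
$$
R=t+|x|,\qquad \omega=(1+x^2/t^2)^{\beta/2},\qquad \ell=\sqrt t+\min(s_1,s_2),\qquad N=\frac1{\sqrt t\,R\,\ell}.
$$
By (3.1),
$$
P_i\le C\Pi_i,\qquad P_i^{-1}\le Ct/R^2\le C/R,\qquad c_0t^{\beta/2}\omega\le P_i^{\beta/2}\le Ct^\beta\omega. \tag{3.5}
$$
The *far half-line* of family $i$ is $\{x\ge0\}$ for $i=1$ and $\{x\le0\}$ for $i=2$. On it,
$$
d_i\ge c_0R,\qquad P_i^{-1}\lesssim R^{-2},\qquad |w_i-(-1)^ic_m|\lesssim R^{-1}. \tag{3.6}
$$

Call a function $g$ *negligible* if $\|\omega g\|\lesssim t^{-7/4}$. By (3.5) and $\|\omega^{-1}\|\le Ct^{1/2}$, a negligible function satisfies
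$$
\|P_i^{\beta/2}g\|\lesssim t^{-1/8}\,t^{\beta/2-5/4},\qquad \|g\|_1\lesssim t^{-5/4}. \tag{3.7}
$$
The function $N$ is negligible, because $\omega N\le Ct^{-3/2}/\ell$. We shall also use that $t^{-1/2}R^{-2}$, $R^{-2}\ell^{-1}$ and $R^{-1}\Pi_i^{-1}$ are all $O(N)$.

### 3.2 Cancelling the emitted waves

Put $\tilde z_i=z_i^-+(w_i-w_i^-)/(1+\theta)$. Then
$$
\partial_t\tilde z_i+w_i\partial_x\tilde z_i=0,\qquad \lambda_i(\tilde z)=w_i+(1-\theta)(\tilde z_j-z_j^m). \tag{3.8}
$$

**Lemma 6.** *There is a smooth $\hat z=\tilde z+r$ on $t\ge T$ such that, with $f_i=\mathcal N_i(\hat z)$,*
$$
|\partial_x^kr|\lesssim R^{-1}t^{-k/2}\qquad(k\ge0), \tag{3.9}
$$
$$
f_i=-b(\hat z)\partial_x^2\tilde z_i+O(t^{-1}\partial_xw_i)+O(N), \tag{3.10}
$$
$$
\|\omega\,\partial_x^kf\|\le C\delta t^{-5/4-k/2}\qquad(0\le k\le5). \tag{3.11}
$$

In particular, $f_i$ is negligible when family $i$ is inactive.

*Proof.* We construct $r_1$ and estimate $f_1$. The other family is obtained by reflection.

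*Construction.* If family 2 is inactive, take $r_1=0$. Otherwise, for $w\in[w_2^-,w_2^+]$, let $\Lambda(w)$ and $B(w)$ be the values of $\lambda_1$ and $b$ at the state of the 2-fan where $\lambda_2=w$. Then $w-\Lambda(w)\ge2c_m$ and $\Lambda(w_2^-)=-c_m$. Define
$$
\kappa=\frac B{w-\Lambda},\qquad H=\frac{\kappa+(w-\Lambda)\kappa'}{1+\theta}.
$$
The Burgers equation gives the exact identity
$$
\big(\partial_t+\Lambda(w_2)\partial_x\big)\big(-\kappa(w_2)\partial_x\tilde z_2\big)-B(w_2)\partial_x^2\tilde z_2=H(w_2)(\partial_xw_2)^2. \tag{3.12}
$$

Let $K_1=K$ if family 1 is active, and $K_1=0$ otherwise. Write $\Lambda^r(\xi)=\Lambda(w_2^r(\xi))$. Put $\Phi(\xi)=0$ for $\xi<c_m$, and
$$
\Phi(\xi)=H(\xi)\mathbf 1_{[w_2^-,w_2^+]}(\xi)+\frac{K_1(\Lambda^r(\xi)+c_m)}{(1+\theta)(\xi+c_m)^2}\qquad(\xi\ge c_m).
$$
Let $g$ vanish on $(-\infty,c_m]$ and solve
$$
(\xi-\Lambda^r)g'+g=\Phi\qquad(\xi>c_m).
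$$
This equation is nonsingular, because $\xi-\Lambda^r\ge2c_m$ there. So $g$ is Lipschitz and piecewise smooth, with corners only at $w_2^\pm$. For $\xi>w_2^+$ the equation reads $((\xi-\Lambda^r)g)'=\text{const}\cdot(\xi+c_m)^{-2}$. Hence $g^{(k)}=O(\xi^{-1-k})$ at infinity.

The function $q^0=t^{-1}g(x/t)$ satisfies
$$
(\partial_t+\Lambda^r\partial_x)q^0=-t^{-2}\Phi(x/t). \tag{3.13}
$$
Thus $q^0=O(R^{-1})$ and $\nabla_{t,x}q^0=O(R^{-2})$. Off the two edges of the fan, $\partial_x\nabla_{t,x}q^0=O(R^{-3})$.

Take $\chi_0\in C_c^\infty(-1,1)$ with integral one, and set
$$
q(t,x)=\int q^0(t,x-\sqrt t\,\sigma)\chi_0(\sigma)\,d\sigma,\qquad r_1=q-\kappa(w_2)\partial_x\tilde z_2 .
$$
Then
$$
|\partial_x^k\nabla_{t,x}q|\lesssim R^{-2}t^{-k/2},\qquad \nabla_{t,x}(q-q^0)=O(N). \tag{3.14}
$$
Indeed, the last difference is $O(R^{-2})$ within distance $\sqrt t$ of an edge, and $O(t^{-1/2}R^{-2})$ elsewhere. Together with Lemma 5, this proves (3.9).

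*Proof of (3.10).* By (3.8),
$$
f_1=(\lambda_1(\hat z)-w_1)\partial_x\tilde z_1+(\partial_t+\lambda_1(\hat z)\partial_x)r_1-b(\hat z)\partial_x^2(\tilde z_1+\tilde z_2+r_1+r_2). \tag{3.15}
$$
By (3.3) and (3.14),
$$
|\partial_x^2r|\lesssim t^{-1/2}R^{-2}+\sum_i(\Pi_i^{-1}P_i^{-1}+P_i^{-3})\lesssim N.
$$
If family 2 is inactive, then $\lambda_1(\hat z)-w_1=O(|r|)$, and (3.10) follows.

Suppose family 2 is active. Then
$$
\lambda_1(\hat z)=\Lambda(w_2)+(w_1+c_m)+O(R^{-1}),\qquad b(\hat z)=B(w_2)+O(|w_1+c_m|+R^{-1}).
$$
There are three contributions to consider.

(a) For $x\le0$, (3.6) gives $\lambda_1(\hat z)-w_1=O(R^{-1})$. For $x\ge0$, if family 1 is active, (3.4) and (3.6) give $K/\alpha=x+c_mt+O(1)$. So in either case $\partial_xw_1=K_1(x+c_mt)^{-2}+O(R^{-3})$ for $x\ge0$. Since $w_2-w_2^r=O(1/\ell)$, the first term of (3.15) equals $t^{-2}$ times the second summand of $\Phi$, up to $O(t^{-1}\partial_xw_1)+O(N)$.

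(b) Replacing $\Lambda(w_2),B(w_2)$ in (3.12) by $\lambda_1(\hat z),b(\hat z)$ costs
$$
O\big((|w_1+c_m|+R^{-1})P_2^{-3/2}\big)=O(N),
$$
by (3.6) on each half-line. By (3.2), the right side of (3.12) equals $t^{-2}$ times the first summand of $\Phi$, up to $O(N)$.

(c) On the support of $q^0$ we have $\lambda_1(\hat z)-\Lambda^r=O(1/\ell)$. So (3.13) and (3.14) give $(\partial_t+\lambda_1(\hat z)\partial_x)q=-t^{-2}\Phi+O(N)$.

The terms containing $\Phi$ cancel, and (3.10) follows.

*Proof of (3.11).* Expand (3.15), using $\partial_tw_i=-w_i\partial_xw_i$. Some terms are $\partial_x^2w_i$ times a smooth function of $(\hat z,w_1,w_2)$ that does not depend on $K$. We estimate these by (3.3).

Every other term has $k$-th derivative $O(R^{-2}t^{-k/2})$. For $(\tilde z_2-z_2^m)\partial_x\tilde z_1$ this follows from (3.6) on each half-line. For the rest it follows from (3.3), (3.5), (3.9) and (3.14). Therefore
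$$
|\partial_x^kf|\le CK^{-1/2}t^{-(k+1)/2}\sum_i\Pi_i^{-1}+O(R^{-2}t^{-k/2}).
$$
Finally,
$$
\|\omega\Pi_i^{-1}\|\le Ct^{-\beta/2}\|\Pi_i^{\beta/2-1}\|\le CK^{1/4}t^{-3/4},\qquad \|\omega R^{-2}\|\le Ct^{-3/2}.
$$
This proves (3.11). ∎

We define $(\rho_*,u_*)$ to be the state with Riemann invariants $\hat z(T,\cdot)$. It has the properties stated in Theorem 1. We also record that
$$
|\hat z-z^r|\lesssim t^{-1/2},\qquad |\partial_x^k\hat z|\le Ct^{-(k+1)/2}\quad(1\le k\le7). \tag{3.16}
$$

## 4. The planar solution

Put $\delta_i=\delta$ if family $i$ is active, and $\delta_i=\delta^2$ if it is inactive.

**Proposition 7.** *Let $K$ and then $T$ be large, and let $\|\langle x\rangle^\beta(z-\hat z)(T)\|_{H^5}$ be small depending on $K$ and $T$. Then the solution $z$ of (2.2) exists for all $t\ge T$, and*
$$
|z-\hat z|\le C\delta t^{-1/2},\qquad |\partial_x^kz|\le Ct^{-(k+1)/2}\quad(1\le k\le4). \tag{4.1}
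$$
*Moreover, there are functions $Y_1,Y_2$ such that its velocity satisfies*
$$
\begin{gathered}
u_x=\sum_i\Big(\frac{\partial_xw_i}{1+\theta}+\partial_xY_i\Big)+O(t^{-3/2}),\\
|Y_i|\le C\delta t^{-1/2},\qquad \int P_i^{1/2}Y_i^2\,dx\le C\delta_i^2.
\end{gathered}\tag{4.2}
$$

*Proof.* Let $v=z-\hat z$. We assume on an interval $[T,T^*]$ that
$$
\|\omega\,\partial_x^kv\|\le\delta^{1/2}t^{-1/4-k/2}\qquad(0\le k\le5), \tag{4.3}
$$
and we improve $\delta^{1/2}$ to $C\delta$. By Sobolev's inequality, (4.3) gives $|\partial_x^kv|\le C\delta^{1/2}t^{-(k+1)/2}$ for $k\le4$. So the derivative bounds in (4.1) hold, and $|z_t|\le C/t$.

**Step 1: decoupling.** By (4.3) and (3.11), the functions
$$
t^{-3/2}v,\qquad t^{-1}v_x,\qquad t^{-1}v_{xx},\qquad v_{xxx},\qquad f_x
$$
are negligible. In what follows $\lambda_i$ and $b$ are evaluated at $z$. Subtracting the equations for $z$ and $\hat z$ gives
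$$
\begin{aligned}
(\partial_t+\lambda_i\partial_x)v_i+(\partial_xw_i)v_i-b\,\partial_x^2(v_1+v_2)={}&-f_i-(1-\theta)v_j\partial_x\tilde z_i\\
&-(\lambda_i-\lambda_i(\hat z))\partial_xr_i+(b-b(\hat z))\hat u_{xx}.
\end{aligned}
$$
The last two terms are $O(t^{-3/2}|v|)$, and so are negligible. Differentiating the equation for $v_j$ shows that $(\partial_t+\lambda_j\partial_x)\partial_xv_j$ is negligible. Define
$$
Y_i=v_i+\frac b{\lambda_j-\lambda_i}\,\partial_xv_j. \tag{4.4}
$$
Then $(\partial_t+\lambda_i\partial_x)(Y_i-v_i)=-b\,\partial_x^2v_j$ up to a negligible function. This cancels the off-diagonal viscosity, and we obtain
$$
(\partial_t+\lambda_i\partial_x)Y_i+(\partial_xw_i)Y_i-\partial_x(b\,\partial_xY_i)=g_i, \tag{4.5}
$$
where $g_i+f_i+(1-\theta)v_j\partial_x\tilde z_i$ is negligible. For an inactive family, $g_i$ itself is negligible.

For an active family, (3.3) gives $\|P_i^{\beta/2}\partial_x^2w_i\|\le C\delta t^{\beta/2-5/4}$, and (3.1) gives $\|P_i^{\beta/2}t^{-1}\partial_xw_i\|\lesssim t^{\beta/2-3/2}$. For the coupling term, split $\mathbb R$ into the far half-lines of $j$ and of $i$. By (3.6) and (4.4),
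$$
\|P_i^{\beta/2-1}v_j\|\lesssim t^{\beta/2-1}\big(t^{-\beta}\|P_j^{\beta/2}Y_j\|+\|v_x\|\big)+t^{\beta-2}\|v\|.
$$
With (3.7) and (3.10), we conclude in both cases that
$$
\|P_i^{\beta/2}g_i\|\le C\delta_it^{\beta/2-5/4}+\mathbf 1_{\{i\text{ active}\}}\,\delta t^{-1}\|P_j^{\beta/2}Y_j\|. \tag{4.6}
$$

**Step 2: an $L^1$ bound for an inactive family.** Let $\pi=\rho^{(1-\theta)/2}$. The continuity equation gives the exact identity
$$
\pi_t+(\lambda_i\pi)_x=(1+\theta)\pi\,\partial_xz_i .
$$
If $i$ is inactive, then $\partial_xz_i=\partial_xY_i+O(t^{-3/2})$. Kato's inequality for (4.5) gives
$$
\frac d{dt}\int\pi|Y_i|\le(1+\theta)\int\pi|Y_i|\,\partial_xz_i+\int(b\pi_x)_x|Y_i|+\int\pi|g_i| .
$$
Here $\int\pi|Y_i|\partial_xY_i=-\frac12\int\pi_xY_i|Y_i|$. Both $\pi_xY_i$ and $(b\pi_x)_x$ are $O(t^{-3/2})$. By (3.7), the right side is therefore at most $O(t^{-3/2})\|Y_i\|_1+O(t^{-5/4})$. For $T$ large and small data, Gronwall's inequality yields
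$$
\|Y_i\|_1\le C\delta^2=C\delta_i. \tag{4.7}
$$

**Step 3: the weighted estimate.** We write the argument for $i=1$. For $\xi\ge-c_m/2$ we have $\xi-\lambda_1(z^r(\xi))\ge c_0(1+|\xi|)$. The same bound holds for $\lambda_1(z)$, since $z-z^r=O(t^{-1/2})$.

Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ for $\xi\le-c_m/2$ and to $1$ for $\xi\ge0$. Set
$$
m=\exp\Big(M\int_{-\infty}^{x/t}\frac{\chi(\sigma)}{1+\sigma^2}\,d\sigma\Big),\qquad W=mP_1^\beta,\qquad J_1=\int WY_1^2,
$$
where $M$ will be fixed independently of $K$ and $T$. Then
$$
(\partial_t+\lambda_1\partial_x)\log m\le-c_0MR^{-1}\mathbf 1_{\{x\ge0\}}. \tag{4.8}
$$
Dropping the index 1 on $Y,w,\lambda,P,g$, we get from (4.5)
$$
J_1'+2\int bWY_x^2=\int\big[(\partial_t+\lambda\partial_x)\log W+\lambda_x-2w_x\big]WY^2-2\int bW_xYY_x+2\int WYg.
$$
By (3.1), the bracket equals
$$
\frac\beta P-w_x+(\partial_t+\lambda\partial_x)\log m+\beta(\lambda-w)\frac{P_x}P+(\lambda-w)_x .
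$$
We have $|P_x|/P\le2\min((Kt)^{-1/2},1/d_1)$. By (3.8), $\lambda-w$ is the sum of $(1-\theta)(\tilde z_2-z_2^m)$ and a linear function of $r+v$. These contribute to the last two terms as follows.

- The linear function of $r+v$ contributes at most $C\delta^{1/2}/t$.
- On $x\le0$, the term $\tilde z_2-z_2^m$ contributes $O(t^{-3/2})$, by (3.6).
- On $x\ge0$, it contributes at most $C/d_1+C/P_2\le C/R$. This is absorbed by (4.8) for a fixed large $M$.

Also $|W_x/W|^2\le C/(Kt)$. Hence, for either family,
$$
J_i'+\int bWY_x^2\le\int\Big(\frac\beta P-w_x\Big)WY^2+\frac{C\delta^{1/2}}tJ_i+CJ_i^{1/2}\|P^{\beta/2}g\|. \tag{4.9}
$$

If the family is active, $\beta/P-w_x=(\beta-1)/P<0$. If it is inactive, use Nash's inequality $\|Y\|^2\le\sigma\|Y_x\|^2+C\sigma^{-1/2}\|Y\|_1^2$, with $\sigma$ a small multiple of $t$. Together with (4.7), it bounds the first integral on the right of (4.9) by
$$
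Ct^{\beta-1}\|Y\|^2\le\int bWY_x^2+C\delta_i^2t^{\beta-3/2}.
$$
Now insert (4.6) and take $K$ large. The sum $J=J_1+J_2$ satisfies
$$
J'\le\frac J{8t}+C\delta^2t^{\beta-3/2}.
$$
For an inactive family, $J_i$ alone satisfies the same inequality with $\delta_i$ in place of $\delta$. Since $\beta-\frac12>\frac18$, integration gives, for small data,
$$
\int P_i^\beta Y_i^2\le C\delta_i^2t^{\beta-1/2}. \tag{4.10}
$$
By (3.5), (4.3) and (4.4), it follows that $\|\omega v\|\le C\delta t^{-1/4}$.

**Step 4: derivatives.** Let $U=(\phi,\psi)=(v_2-v_1,v_1+v_2)$. It solves (2.1), with $V^\circ$ the state $\hat z$ and $f^\circ=(f_2-f_1,f_1+f_2)$. Put $a_l=\|\omega\partial_x^lU\|$. Let $1\le k\le5$, and suppose that $a_l\le C\delta t^{-1/4-l/2}$ for $l<k$.

Set $Z=\omega\partial_x^kU$ and $\mathcal L_VZ=(F,G)$. We have $|\omega_t|+|\omega_x|+|\omega_{xx}|\le C\omega/t$. Leibniz's rule, (3.16) and the pointwise bounds following (4.3) give
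$$
|F|+|G|\le C\omega\Big(\sum_{l\le k}t^{-1-(k-l)/2}|\partial_x^lU|+t^{-1}|\partial_x^{k+1}\psi|+|\partial_x^kf|\Big).
$$
In products containing $\partial_x^5U$, it is the other factors that are bounded pointwise. Lemma 4 and (3.11) now give
$$
E(Z)'+c_0D(Z)\le Ct^{-1}a_k^2+C\delta^2t^{-k-3/2}.
$$
Since $Z=\partial_x(\omega\partial_x^{k-1}U)-\omega_x\partial_x^{k-1}U$, we have $\|Z_{\le\sigma}\|\le(\sigma+C/t)a_{k-1}$. Use (2.3) with $\sigma^2=M'/t$, where $M'$ is a large constant independent of $K$ and $T$. We obtain
$$
E(Z)'+6t^{-1}E(Z)\le C\delta^2t^{-k-3/2}.
$$
Since $k+\frac12<6$, this yields $a_k\le C\delta t^{-1/4-k/2}$ for small data.

By induction, (4.3) holds with $C\delta$ in place of $\delta^{1/2}$. For $K$ large this closes the bootstrap, and proves global existence and (4.1).

Finally, $u=\sum_i(\tilde z_i+r_i+v_i)$, and both $\partial_xr_i$ and $\partial_x(v_i-Y_i)$ are $O(t^{-3/2})$. So (4.2) follows from (4.4), (4.10) and $P_i\ge t$. ∎

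## 5. Proof of Theorem 1

Let $\bar V=(\bar h,\bar u)$ be the solution from Proposition 7. In this section $U=V-\bar V=(\phi,\psi)$, which solves (2.1) with $f^\circ=0$. Put
$$
a_k=\|\nabla^kU\|,\qquad D_0=D(U),\qquad D_2=\sum_{|\alpha|=2}D(\partial^\alpha U),\qquad E_2=\sum_{|\alpha|=2}E(\partial^\alpha U).
$$
By Plancherel's theorem, $a_1^2\le a_0a_2$, and $D_0+D_2$ is comparable to $\|\nabla\phi\|_{H^1}^2+\|\nabla\psi\|_{H^2}^2$. We assume a priori that $\|U\|_{H^2}\le\varepsilon$, with $\varepsilon$ small.

### 5.1 The $L^2$ estimate

Let $\mathcal H''(\rho)=p'(\rho)/\rho$. For a function $F$, write $F(\rho|\bar\rho)=F(\rho)-F(\bar\rho)-F'(\bar\rho)(\rho-\bar\rho)$. Define
$$
\mathfrak e=\tfrac12\rho|\psi|^2+\mathcal H(\rho|\bar\rho),\qquad \mathfrak q=\mathfrak e\,u+(p-\bar p)\psi,\qquad Q=\rho\psi_1^2+p(\rho|\bar\rho).
$$
The usual relative entropy identity is
$$
\mathfrak e_t+\operatorname{div}\mathfrak q+\bar u_xQ=\psi\cdot L\psi-\nu\,\frac{\rho-\bar\rho}{\bar\rho}\,\bar u_{xx}\psi_1 . \tag{5.1}
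$$
Either $p''>0$ or $p''\equiv0$. So Taylor's formula gives $Q=|\Xi|^2$, where $\Xi$ is a smooth matrix function of $(V,\bar V)$ applied to $U$. In particular,
$$
|\Xi|\le C|U|,\qquad \|\Xi_x\|\le C(a_1+t^{-1}a_0).
$$

**The weight.** If both families are active, let $\Psi\equiv1$. Otherwise we may assume by reflection that family 1 is inactive. Then take
$$
\Psi=\Psi(\zeta),\qquad \zeta=(x+c_mt)/\sqrt t .
$$
Here $\Psi$ is smooth, $-1\le\Psi'\le0$, $\operatorname{supp}\Psi'\subset[-4,-1]$ and $\Psi'=-1$ on $[-3,-2]$. Its minimum $\Psi_0$ is a large constant independent of $K$ and $T$. We compute
$$
\Psi_t\mathfrak e+\Psi_x\mathfrak q_1=\frac{\Psi'}{\sqrt t}\,(c_m\mathfrak e+\mathfrak q_1)-\frac{\zeta\Psi'}{2t}\,\mathfrak e .
$$
When $\bar V$ equals the middle state $V^m$, the quadratic part of $c_m\mathfrak e+\mathfrak q_1$ in $U$ is
$$
\tfrac12\rho_mc_m\big((\phi+\psi_1)^2+|\psi|^2-\psi_1^2\big)\ge0 .
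$$
On $\operatorname{supp}\Psi'$ we have $|\bar V-V^m|\le C\delta t^{-1/2}$, by (3.6), (3.9) and (4.1). So on that set
$$
c_m\mathfrak e+\mathfrak q_1\ge-C(\delta t^{-1/2}+|U|)|U|^2.
$$
Since $\zeta\Psi'\ge|\Psi'|$ and $\delta$ is small, Young's inequality gives
$$
\Psi_t\mathfrak e+\Psi_x\mathfrak q_1\le-c_0t^{-1}|\Psi'||U|^2+C|U|^4 .
$$
The viscous term satisfies
$$
\int\Psi\,\psi\cdot L\psi\le-\mu\Psi_0\|\nabla\psi\|^2+C\int t^{-1/2}|\Psi'||\psi||\nabla\psi|.
$$
The last integral is absorbed by the two negative terms once $\Psi_0$ is fixed large.

Multiply (5.1) by $\Psi$, integrate, and use (4.1) and (4.2). With
$$
\mathcal G=\int(\partial_xw_1+\partial_xw_2)\,Q+t^{-1}\int|\Psi'||U|^2,
$$
we obtain in all cases
$$
\frac d{dt}\int\Psi\mathfrak e+c_0(\|\nabla\psi\|^2+\mathcal G)\le\sum_i\int Y_i\,\partial_x(\Psi Q)+C\|U\|_4^4+O(t^{-3/2})a_0^2. \tag{5.2}
$$

**A Hardy-type inequality.** We claim that
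$$
\|Y_i\Xi\|^2\le C\delta^2(\mathcal G+\|\Xi_x\|^2). \tag{5.3}
$$
Fix $y$. Suppose first that $i$ is active. On an interval of length $P_i(x)^{1/2}$ containing $x$, (3.1) gives $P_i\le4P_i(x)$. Compare $\Xi(x,y)$ with its mean on this interval and use $\partial_xw_i=1/P_i$. This gives
$$
|\Xi(x,y)|^2\le CP_i(x)^{1/2}\int_{\mathbb R}\big(\partial_xw_i\,|\Xi|^2+|\Xi_x|^2\big)dx' .
$$
If $i$ is inactive, compare instead with the mean over $\{-3\le\zeta\le-2\}$. Since $d_i+\sqrt t\le2(KP_i)^{1/2}$,
$$
|\Xi(x,y)|^2\le CK^{1/2}P_i(x)^{1/2}\int_{\mathbb R}\big(t^{-1}|\Psi'||\Xi|^2+|\Xi_x|^2\big)dx' .
$$
Multiply by $Y_i(x)^2$, integrate in $x$ and $y$, and use (4.2). In the inactive case $K^{1/2}\delta_i^2=\delta^2$. This proves (5.3).

By (5.3) and $|Y_i|\le C\delta t^{-1/2}$,
$$
\Big|\int Y_i\,\partial_x(\Psi Q)\Big|\le C\delta\mathcal G+C\|Y_i\Xi\|\,\|\Xi_x\|\le C\delta(\mathcal G+a_1^2+t^{-2}a_0^2).
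$$
In $\mathbb R^2$ and $\mathbb R^3$, Ladyzhenskaya's inequalities give $\|U\|_4^4\le C\varepsilon^2a_1^2$. The right side of (2.1) is bounded by $C|U|/t$. Adding a small fixed multiple of (2.4) to (5.2), we obtain a functional $E_0$, comparable to $a_0^2$, with
$$
E_0'+c_0D_0\le C(\delta+\varepsilon^2)a_1^2+O(t^{-3/2})a_0^2. \tag{5.4}
$$

### 5.2 Second derivatives

Let $|\alpha|=2$ and $\mathcal L_V\partial^\alpha U=(F,G)$. Put $\mathcal R=t^{-1}|\nabla^2U|+t^{-3/2}|\nabla U|+t^{-2}|U|$. Differentiating (2.1) and using (4.1) gives
$$
|F|\le C\big(\mathcal R+|\nabla\psi||\nabla^2U|+|\nabla U||\nabla^2\psi|\big),
$$
$$
\begin{aligned}
|G|\le C\big(&\mathcal R+t^{-3/2}|\nabla U|^2+|\nabla U||\nabla^2U|\\
&+(t^{-1}+|\nabla U|)|\nabla^3\psi|+(|\nabla^2U|+|\nabla U|^2)|\nabla^2\psi|\big).
\end{aligned}
$$
Apply (2.5). Use $L^{4/3}\subset H^{-1}$, $a_1^2\le a_0a_2$, and $\|\nabla U\|_4^2\le C\|U\|_\infty a_2\le Ca_2$. The result is
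$$
E_2'+c_0D_2\le C(t^{-1}a_2^2+t^{-3}a_0^2)+C\mathcal S, \tag{5.5}
$$
where
$$
\begin{aligned}
\mathcal S={}&\|\nabla\psi\|_\infty a_2^2+\|\nabla U\|_4\|\nabla^2\psi\|_4\,(a_2+\|\nabla^3\psi\|)\\
&+a_2\|\nabla^2\psi\|_4^2+\|\nabla U\|_4^2\,(a_2^2+\|\nabla^3\psi\|^2).
\end{aligned}
$$
Sobolev's inequality gives
$$
\mathcal S\le C\varepsilon(D_0+D_2). \tag{5.6}
$$

On $\mathbb R^n$ we have the stronger bound $\mathcal S\le C\varepsilon D_2$. To see this, write $D_2=\varepsilon^2\Theta^6$. If $\Theta\ge1$, then $D_0\le C\varepsilon^2\le CD_2$, and (5.6) suffices.

Suppose $0<\Theta<1$. From (2.3),
$$
a_2^2\le C\sigma^4a_0^2+C\sigma^{-2}D_2\qquad(0<\sigma\le1). \tag{5.7}
$$
Taking $\sigma=\Theta$ gives $a_2\le C\varepsilon\Theta^2$, and hence $a_1\le C\varepsilon\Theta$. Also $\|\nabla^3\psi\|\le C\varepsilon\Theta^3$. The Gagliardo–Nirenberg inequalities
$$
\|g\|_4\le C\|g\|^{1-n/4}\|\nabla g\|^{n/4},\qquad \|g\|_\infty\le C\|g\|^{1-n/4}\|\nabla^2g\|^{n/4} \tag{5.8}
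$$
then give
$$
\|\nabla U\|_4\le C\varepsilon\Theta^{3/2},\qquad \|\nabla\psi\|_\infty\le C\varepsilon\Theta^2,\qquad \|\nabla^2\psi\|_4\le C\varepsilon\Theta^{5/2}.
$$
So $\mathcal S\le C\varepsilon^3\Theta^6=C\varepsilon D_2$. For small $\varepsilon$ we conclude that
$$
E_2'+c_0D_2\le C(t^{-1}a_2^2+t^{-3}a_0^2). \tag{5.9}
$$

### 5.3 Conclusion

Add (5.4) and (5.9), and use $a_1^2+a_2^2\le C(D_0+D_2)$. For $\delta$, $\varepsilon$ and $1/T$ small,
$$
(E_0+E_2)'+c_0(D_0+D_2)\le O(t^{-3/2})(E_0+E_2).
$$
Since $E_0+E_2$ is comparable to $\|U\|_{H^2}^2$, Gronwall's inequality gives
$$
\|U(t)\|_{H^2}^2+\int_T^t(D_0+D_2)\le C\|U(T)\|_{H^2}^2 .
$$
For small data this closes the a priori assumption, so the solution is global.

Next insert (5.7) into (5.9), with $\sigma^2$ a large fixed multiple of $1/t$. This gives $E_2'+3t^{-1}E_2\le Ct^{-3}a_0^2$, and hence
$$
a_2\le CTt^{-1}\|U(T)\|_{H^2}.
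$$
The rates $t^{-1/2}$ for $a_1$ and $t^{-n/4}$ for $\|U\|_\infty$ follow from $a_1^2\le a_0a_2$ and (5.8).

The difference $\rho-\bar\rho$ is $\phi$ times a smooth positive function of $(h,\bar h)$. By (4.1) and $\|\nabla U\|_4^2\le Ca_2$, all these estimates transfer to the variables $(\rho,u)$. The smallness assumptions on $S_0$ and $U_0$ transfer to the variables $(h,u)$ in the same way. Shifting time by $T$ proves (1.2) and (1.3).

Finally, (3.16) and (4.1) give $|\bar z-z^r|\lesssim t^{-1/2}$ before the shift, and $|z^r(x/(t+T))-z^r(x/t)|\le CT/t$. Since $n/4\ge1/2$, (1.4) follows. ∎

### 5.4 Proof of Proposition 3

On $\mathbb R\times\mathbb T^{n-1}$, take $\hat z$ itself as the reference flow, and take $\Psi\equiv1$. We have $\hat u_x\ge-O(t^{-3/2})$. By (3.11), the residual has $H^2$ norm at most $Ct^{-5/4}$. It adds a term bounded by $C|f||U|$ to (5.1). The terms $Y_i$ and $\|U\|_4^4$ do not occur in (5.2).

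Using (2.4), (5.5) and (5.6) with this forcing, we find that $\mathcal F=E_0+E_2$ satisfies
$$
\mathcal F'+c_0(D_0+D_2)\le O(t^{-3/2})\mathcal F+Ct^{-5/4}\mathcal F^{1/2}+Ct^{-5/2}.
$$
Thus $\|U(t)\|_{H^2}\le C(\|U(T)\|_{H^2}+T^{-1/4})$. This closes the bootstrap for $T$ large, and shows that $a_1^2$ is integrable in time.

The derivative $(a_1^2)'=-2\langle\Delta U,U_t\rangle$ is bounded, so $a_1\to0$. Splitting off the transverse mean gives $\|U\|_\infty\le C(a_0a_1)^{1/2}+Ca_1^{1/4}a_2^{3/4}\to0$. Now use (3.16). ∎

## 6. Proof of Theorem 2

Let $\epsilon$ be the norm in the statement. We may assume $\epsilon\le\tau^{-1/2}$.

Let $x=wt$ be an edge of an active fan. Put $\mathbf m=(\rho,\rho u_1)$ and $\mathbf F(\mathbf m)=(\rho u_1,\rho u_1^2+p)$. At the state on this edge, $\mathbf F'$ has a left eigenvector $l=(l_1,1)$ with eigenvalue $w$. Choose $0\le\chi_1\in C_c^\infty(1,2)$, not identically zero, and $\chi_2\in C_c^\infty(-1,1)$ with $\chi_2(0)=1$. Set
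$$
\varphi(t,x)=\chi_1(t/\tau)\,\chi_2\big((x-wt)/\sqrt\tau\big).
$$
The support of $\varphi$ has area at most $C\tau^{3/2}$. For large $\tau$ it meets no other edge. On it, both $\mathbf m$ and $\mathbf m^r$ are within $C\tau^{-1/2}$ of the edge state. Therefore
$$
\big|l\cdot(\mathbf F(\mathbf m)-\mathbf F(\mathbf m^r))-w\,l\cdot(\mathbf m-\mathbf m^r)\big|\le C\epsilon\tau^{-1/2}.
$$
Also $|\varphi_t+w\varphi_x|+|\varphi_{xx}|\le C/\tau$ and $|\varphi_x|\le C\tau^{-1/2}$.

Subtract the Euler equations for $\mathbf m^r$ from the equations for $\mathbf m$. Test the difference with $l\,\varphi(t,x)\,k^{1-n}\chi_3(y/k)$, where $\chi_3\in C_c^\infty(\mathbb R^{n-1})$ has integral one; omit the last factor if $n=1$. The solution is bounded, so all terms containing $y$-derivatives vanish as $k\to\infty$. The bounds above then give
$$
\nu\Big|\iint u^r\varphi_{xx}\,dx\,dt\Big|\le C\epsilon\tau^{1/2}.
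$$
Across the edge, $u^r_x$ jumps by $\pm1/((1+\theta)t)$. So the left side equals $\frac\nu{1+\theta}\int\chi_1(\sigma)\,d\sigma/\sigma$, a positive constant independent of $\tau$. Hence $\epsilon\ge c_1\tau^{-1/2}$. ∎
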